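# Learnability of Stochastic Contextual Bandits and the Price of an Unknown Context Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic contextual bandits with noisy rewards, when the mean-reward function is only known to lie in a given, arbitrary class. Without contexts, the learnable classes are known to be those with finite fractional covering numbers. We show that the natural contextual form of this criterion is correct when the context distribution is known or the actions are finitely many, and that it fails in general. With $M$ contexts, not knowing their distribution can multiply the sample complexity by a factor of order $\sqrt M$, and a black-box reduction shows that this dependence on $M$ is the worst possible. With countably many contexts, it can turn a regret of order $\sqrt n\ln n$ into a linear one. We then characterize the learnable classes on arbitrary spaces: they are those admitting randomized compression schemes that read contexts only. Finally, we prove that finite sets of contexts determine learnability exactly when there are fewer than $\aleph_\omega$ contexts. We also exhibit a class of continuous functions, with countably many actions and Bernoulli noise, whose learnability is independent of ZFC.

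## 1. Introduction

In a contextual bandit problem, a learner repeatedly observes a context, chooses an action, and receives a noisy reward for that action only. Its prior knowledge is commonly described by a class $\mathcal F$ that contains the mean-reward function [7]. The most basic question about this model is which classes can be learned from a bounded number of rounds.

We take the contexts to be independent and identically distributed, and we put no restriction on the class or on the number of actions. Large action sets are the interesting case. For instance, a system that answers queries chooses among infinitely many texts, several of which may be good. What it learns on one query helps on another only if it tries answers that are related across queries. Which answers to try may then depend on the queries that are still to come.

Without contexts, the question has been answered. Hanneke and Yang [16] proved that the learnability of noiseless bandits can be independent of ZFC, and asked whether noise restores a simple characterization. Hanneke and Wang [14] and Chen et al. [5] showed that it does. A class is learnable if and only if, at every accuracy, a single distribution over the actions gives a uniformly positive mass to the near-optimal actions of every function. The inverse of the best such mass is the fractional covering number. See [3] for the limits of combinatorial dimensions in this setting, and [15] for adversarial rewards.

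With contexts, only special cases were settled. The contextual bounds of [5] are aimed at classes that are convex at each context, or that have finitely many actions. Combinatorial characterizations exist for noiseless rewards with one correct action per context [13], and with several correct actions among finitely many [12]. To our knowledge, the general question has remained open.

A related question is whether it helps to know the distribution of the contexts. In supervised learning it does not, in the worst case: see [10] for binary classification and Asilis et al. [1] for bounded losses. Algorithms that dispense with this knowledge at little cost also exist for linear contextual bandits [11] and for cross-learning [22]. We will see that general contextual bandits behave differently.

### Contents and structure of the paper

Section 2 describes the model and extends the criterion of [5, 14] to learners who are told the context distribution.

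Section 3 shows that this information can be indispensable (Theorem 1). Some classes on $M$ contexts are learned with it in a number of rounds that does not depend on $M$, and require $\Omega(\sqrt M)$ rounds without it. Section 4 proves the matching dependence on $M$ for every class (Theorem 2). It also shows that the information does not affect learnability when there are finitely many actions.

Section 5 deals with arbitrary context spaces. It contains the characterization of the learnable classes (Theorem 3) and determines when finite subproblems decide the matter (Theorem 4). It ends by showing that, once contexts are present, noise no longer prevents independence from ZFC (Theorem 5). Three set-theoretic lemmas are proved in the appendix.

## 2. Problem setup and notation

Let $\mathcal X$ be a set of contexts, $\mathcal A$ a set of actions, and $\mathcal F$ a nonempty class of functions $\mathcal X\times\mathcal A\to[0,1]$. A *policy* $\pi$ associates with each context $x$ a distribution $\pi(\cdot\mid x)$ over $\mathcal A$. The interaction is described in Figure 1.

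> *Parameters:* a distribution $D$ over $\mathcal X$ and a function $f\in\mathcal F$, both unknown.
>
> For each round $t=1,\dots,n$,
>
> 1. a context $x_t$ is drawn from $D$, independently of the past, and is revealed;
> 2. the learner chooses an action $a_t$, possibly at random;
> 3. it observes a Bernoulli reward with mean $f(x_t,a_t)$.
>
> After round $n$, the learner recommends a policy $\pi_n$.

*Figure 1: The stochastic contextual bandit problem.*

Our upper bounds hold for any reward distributions on $[0,1]$ with the given means, since a reward $y$ can be replaced by a Bernoulli variable with parameter $y$.

We write $f(x,\pi)=\sum_a\pi(a\mid x)f(x,a)$. The *gap* of $\pi$ at $x$ and its *loss* are
$$\Delta_f(x,\pi)=\sup_a f(x,a)-f(x,\pi),\qquad L_{D,f}(\pi)=\mathbb E_{x\sim D}\,\Delta_f(x,\pi).$$
For a finite multiset $S$ of contexts, $L_{S,f}$ denotes the loss under the uniform distribution over $S$. The simple regret is $r_n=L_{D,f}(\pi_n)$.

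The sample complexity $\mathsf n(\varepsilon)$ is the least $n\ge1$ for which some learner ensures $\mathbb E r_n\le\varepsilon$ for all $D$ and all $f\in\mathcal F$. The class is *learnable* if $\mathsf n(\varepsilon)<\infty$ for all $\varepsilon>0$. An *informed* learner is told $D$ beforehand and must still succeed for all $D$ and $f$. Its sample complexity is denoted by $\mathsf n^*(\varepsilon)$.

Let $R_n$ be the cumulative regret, that is, the sum of the gaps of the actions played. As in [4], learnability is equivalent to a minimax cumulative regret that is $o(n)$. Indeed, exploring and then committing yields $\mathbb ER_n\le\mathsf n(\varepsilon)+\varepsilon n$. Conversely, recommending the average of the policies used in the $n$ rounds yields $\mathbb Er_n=\mathbb ER_n/n$.

We write $[m]=\{1,\dots,m\}$ and $\mathbb N=\{1,2,\dots\}$, and $C$ denotes universal constants.

**Remark 1.** Following [2], we take $D$ and all random draws of the learner to be countably supported, and we impose no measurability condition. This is no restriction when $\mathcal X$ and $\mathcal A$ are countable. Remarks 3 and 4 discuss the measurable framework.

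Two elementary lemmas will be used repeatedly.

**Lemma 1 (Selection).** *Given $r$ policies, try each of them for $\tau=\lceil2\ln(2r)/\varepsilon^2\rceil$ rounds and keep one with the best average reward. Its expected loss exceeds the smallest of the $r$ losses by at most $\varepsilon$.*

*Proof.* The excess is at most twice the largest deviation of an average reward from its mean. By Hoeffding's lemma, this deviation has expectation at most $\sqrt{\ln(2r)/(2\tau)}$. ∎

The second lemma extracts a distribution from a learner by running it in an environment that carries no information. This device appears in [4] with null rewards and in [14] with fair coins.

**Lemma 2 (Fair coins).** *Fix a learner and contexts $\mathbf x=(x_1,\dots,x_n)$. Let $Q_{\mathbf x}$ be the law of $\pi_n$ when these contexts are presented and the rewards are independent fair bits. For every $f$ and every set $\Pi$ of policies,*
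$$\mathbb P_f\{\pi_n\in\Pi\mid\mathbf x\}\le2^nQ_{\mathbf x}(\Pi).$$

*Proof.* In the probability of a complete run, the learner's choices contribute the same factors in both cases. Each reward contributes a factor at most $1$ in the first case, and the factor $1/2$ in the second. ∎

The natural contextual version of the fractional covering number is
$$\Gamma(\varepsilon)=\sup_D\ \inf_Q\ \sup_{f\in\mathcal F}\ \frac1{Q\{\pi:L_{D,f}(\pi)\le\varepsilon\}},$$
where $Q$ ranges over distributions over policies. The argument of [5, 14] carries over to informed learners.

**Proposition 1.** *We have $\mathsf n^*(\varepsilon)<\infty$ for all $\varepsilon>0$ if and only if $\Gamma(\varepsilon)<\infty$ for all $\varepsilon>0$.*

*Proof.* Let $n=\mathsf n^*(\varepsilon)$ and fix $D$. By Markov's inequality and Lemma 2, the average of $Q_{\mathbf x}$ over $\mathbf x\sim D^n$ gives mass at least $2^{-n-1}$ to $\{L_{D,f}\le2\varepsilon\}$, for every $f$. Thus $\Gamma(2\varepsilon)\le2^{n+1}$.

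Conversely, given $D$, choose $Q$ that gives each set $\{L_{D,f}\le\varepsilon\}$ a mass at least $1/(2\Gamma(\varepsilon))$, and draw $\lceil2\Gamma(\varepsilon)\ln(1/\varepsilon)\rceil$ policies from it. With probability at least $1-\varepsilon$, one of them has loss at most $\varepsilon$. Lemma 1 then ensures an expected loss at most $3\varepsilon$. ∎

## 3. An unknown context distribution can make learning impossible

It is tempting to expect that $\Gamma$ also characterizes learnability, since it already takes a supremum over all context distributions. We show that it does not.

**Theorem 1 (Lower bound).** *Let $\mathcal X$ be finite or countable and let $N\ge1$ be an integer. There is a class with countably many actions and values in $\{1/4,3/4\}$ such that:*

1. *for all $\varepsilon\in(0,1/2]$, we have $\mathsf n^*(\varepsilon)\le C\,(N/\varepsilon)\ln(N/\varepsilon)$;*
2. *for all integers $M\le|\mathcal X|$ and $1\le n\le\sqrt{MN}/8$, every learner has $\mathbb Er_n\ge1/8$ for some $D$ and some $f$ in the class.*

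**Corollary 1.** *There is a class on $\mathcal X=\mathbb N$ whose minimax cumulative regret is $O(\sqrt n\ln n)$ for informed learners, and at least $n/8$ otherwise. In particular, $\Gamma$ is finite at every accuracy, but the class is not learnable.*

The corollary follows by taking $N=1$, $\varepsilon=n^{-1/2}$ and $M$ arbitrarily large, and using the two conversions between simple and cumulative regret.

### 3.1. Locks and keys

All our lower bounds come from one construction. We are given a family of *locks* $i$. Lock $i$ has a set $H_i\subseteq\mathcal X$ and $N_i\ge2$ keys. An action is a pair $(i,b)$ with $b\in[N_i]$. For a choice $\beta=(\beta_i)$ of one right key per lock, let
$$f_\beta\big(x,(i,b)\big)=\frac14+\frac12\,\mathbf 1\{x\in H_i,\ b=\beta_i\}.\tag{1}$$
The next lemma says that a learner performs well only on the sets $H_i$ of a few locks that it has tried.

**Lemma 3.** *Fix a learner and contexts $\mathbf x=(x_1,\dots,x_n)$. Draw the right keys independently and uniformly, and run the learner on $\mathbf x$ with rewards from $f_\beta$. There is a random set $O$, which is a finite union of sets $H_i$ and takes countably many values, such that $g_{\mathbf x}(x)=\mathbb P\{x\in O\}$ satisfies*
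$$\mathbb E\Big[\frac34-f_\beta(x,\pi_n)\Big]\ge\frac{1-g_{\mathbf x}(x)}4\qquad\text{for all }x\in\mathcal X.\tag{2}$$
*Moreover, for every probability measure $\lambda$ for which the $H_i$ are measurable,*
$$\int g_{\mathbf x}\,d\lambda\le4n\,\sup_i\frac{\lambda(H_i)}{N_i}.\tag{3}$$

*Proof.* Only countably many locks can be tried on $\mathbf x$ or recommended at $x$, so only countably many keys matter.

Call lock $i$ *exposed* as soon as its right key, or at least $N_i/2$ of its keys, have been tried. Let $O$ be the union of the sets $H_i$ of the locks exposed after round $n$.

Condition on the history, on the learner's draws, and on the information telling which of the tried keys were right. The rewards depend on $\beta$ only through this information. The right key of an unexposed lock $i$ is therefore uniform over its untried keys. There are more than $N_i/2$ of these, hence at least two. An action on such a lock thus carries the right key with conditional probability at most $\min\{1/2,\,2/N_i\}$.

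If $x\notin O$, every lock is either unexposed or satisfies $x\notin H_i$. The conditional expectation of $f_\beta(x,\pi_n)$ is then at most $1/2$, which gives (2).

Let $\delta$ be the supremum in (3). The locks of which at least half the keys were tried satisfy $\sum N_i\le2n$, so they contribute at most $2n\delta$ to $\lambda(O)$. Every other exposed lock had its right key tried at a round when it was still unexposed. Each round contributes in this way at most $\sup_i2\lambda(H_i)/N_i=2\delta$ in expectation. Hence $\mathbb E\lambda(O)\le4n\delta$, which is (3). ∎

### 3.2. Proof of Theorem 1

The idea is to provide one lock for each guess $w$ of the context distribution. This lock works outside a set of small $w$-probability. The defect is harmless if $w$ is close to $D$. Otherwise it can be placed on the unseen part of the support of $D$.

**Step 0** defines the class. The locks are the pairs $(w,j)$, where $w$ is a finitely supported distribution over $\mathcal X$ with rational weights and $j\ge2$ is an integer. Lock $(w,j)$ has $Nj$ keys. The class consists of all functions
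$$f\big(x,(w,j,b)\big)=\frac14+\frac12\,\mathbf 1\{x\in G_{w,j},\ b=\beta_{w,j}\},$$
where the keys $\beta_{w,j}$ are arbitrary and the sets $G_{w,j}$ are only required to satisfy $w(G_{w,j})\ge1-1/j$. Taking for $w$ the point mass at $x$ shows that $\sup_af(x,a)=3/4$ for every $x$.

**Step 1** builds an informed learner. Let $j=\lceil2/\varepsilon\rceil\ge4$ and choose $w$ within total variation distance $1/j$ of $D$. Then $D(G_{w,j})\ge1-2/j\ge1/2$. The constant policy that plays the right key of $(w,j)$ has loss at most $1/j$. Its mean reward exceeds that of each wrong key by at least $1/4$.

Try each key of this lock $\tau=\lceil16\ln(Nj^2)\rceil$ times and recommend the empirically best one. By Hoeffding's inequality, it is wrong with probability at most $Nj\,e^{-\tau/16}\le1/j$. The expected loss is at most $2/j\le\varepsilon$, which proves the first statement.

**Step 2** defines a random instance. Let $\lambda$ be the uniform distribution over $M$ contexts and let $m=4n$. Draw $u_1,\dots,u_m$ independently from $\lambda$. Let $D$ be their empirical distribution and $U$ its support. Set
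$$H_{w,j}=\Big\{x:w(x)>\frac1{jm}\Big\},\qquad G_{w,j}=H_{w,j}\cup(\mathcal X\setminus U).$$
The complement of $G_{w,j}$ has at most $m$ points, each of weight at most $1/(jm)$. These sets are therefore admissible. With independent uniform keys, they define a function $f$ of the class.

On $U$, this function coincides with the function $f_\beta$ that (1) associates with the sets $H_{w,j}$. These sets do not depend on $U$. Since all contexts fall in $U$, Lemma 3 applies to the run.

**Step 3** bounds the probability of reaching an exposed lock. We have $|H_{w,j}|\le jm$, so that $\lambda(H_{w,j})/(Nj)\le m/(MN)$.

Let $x_0$ be a test context drawn from $D$. Write $x_t=u_{k_t}$, where $k_0,\dots,k_n$ are independent and uniform in $[m]$. With probability at least $1-n/m$, the index $k_0$ differs from all the others. Conditionally on this event, $x_0$ has law $\lambda$ and is independent of $\mathbf x$. By (3),
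$$\mathbb E\,g_{\mathbf x}(x_0)\le\frac nm+\frac{4nm}{MN}=\frac14+\frac{16n^2}{MN}\le\frac12.$$

**Step 4** concludes. By (2), the average of $\mathbb Er_n$ over the random instance is at least $1/8$. Some instance attains at least this value. ∎

## 4. Upper bounds on the price of an unknown context distribution

We now convert an arbitrary informed learner into one that does not know $D$. Table 1 summarizes the resulting picture.

| Contexts | Actions | Sample complexity when $D$ is unknown | Reference |
|---|---|---|---|
| any | $K<\infty$ | $\mathsf n(3\varepsilon)\le C\big(K(m+\ln\frac1\varepsilon)+m^2/\varepsilon\big)$ | Proposition 2 |
| $M<\infty$ | any | $\mathsf n(34\varepsilon)\le C\big(m^{3/2}\sqrt M/\varepsilon+m^3/\varepsilon^2\big)$ | Theorem 2 |
| $M<\infty$ | countable | can exceed $\sqrt M/8$ while $m\le C\varepsilon^{-1}\ln\frac1\varepsilon$ | Theorem 1 |
| countable | countable | can be infinite while $m\le C\varepsilon^{-1}\ln\frac1\varepsilon$ | Corollary 1 |

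*Table 1: Here $m=\mathsf n^*(\varepsilon)+1$. The lower bounds hold at every accuracy below $1/8$.*

Throughout this section, $\varepsilon\in(0,1)$, $n=\mathsf n^*(\varepsilon)<\infty$ and $m=n+1$. We fix a corresponding informed learner $\mathcal L$, extended arbitrarily to contexts outside the support of the distribution that it is given. We also fix $f\in\mathcal F$.

For a nonzero, finitely supported vector $c$ of nonnegative weights, with total $|c|$, tell $\mathcal L$ that the context distribution is $c/|c|$ and present it with $x_1,\dots,x_n$. Let $\psi(c;x_0,\dots,x_n)\in[0,1]$ be the expected gap at $x_0$ of its recommendation. The guarantee of $\mathcal L$ reads
$$\sum_{x_0,\dots,x_n}c(x_0)\cdots c(x_n)\,\psi(c;x_0,\dots,x_n)\le\varepsilon\,|c|^m.\tag{4}$$

### 4.1. A simple benchmark: finitely many actions

With finitely many actions, one can explore without knowing the test context, and afterwards simulate $\mathcal L$ on an empirical distribution that includes it. This adapts to bandit feedback the resampling idea used in supervised learning [1].

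**Proposition 2.** *If $|\mathcal A|=K$, then $\mathsf n(3\varepsilon)\le\lceil2Kn+8K\ln(1/\varepsilon)+m^2/\varepsilon\rceil$. In particular, such a class is learnable if and only if $\Gamma(\varepsilon)<\infty$ for all $\varepsilon>0$.*

*Proof.* Let $t$ be the stated bound. Play uniformly random actions $a_1,\dots,a_t$.

To define the recommendation at $x_0$, give $\mathcal L$ the uniform distribution over the multiset $S=\{x_0,x_1,\dots,x_t\}$. Go through the rounds $s=1,\dots,t$, and ask $\mathcal L$ for an action at $x_s$. If it answers $a_s$, *accept* the round and give it the recorded reward. Otherwise, restore its previous state. After $n$ acceptances, use its recommendation at $x_0$. If there are fewer acceptances, act arbitrarily.

Each round is accepted with probability $1/K$, whatever the contexts, the past and the proposed action. The accepted positions are therefore independent of the contexts, and the accepted rounds form a genuine run of $\mathcal L$. By a Chernoff bound, there are fewer than $n$ acceptances with probability at most $e^{-t/(8K)}\le\varepsilon$.

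Given $S$ and the accepted positions, $x_0$ and the $n$ accepted contexts form a sample drawn without replacement from $S$. Its law is within total variation distance $m^2/(2(t+1))\le\varepsilon$ of that of a sample drawn with replacement. By (4), the expected gap is at most $3\varepsilon$. The last statement follows from Proposition 1. ∎

### 4.2. Finitely many contexts

With an arbitrary action set, exploration can no longer be postponed in this way. The distribution given to $\mathcal L$ must be chosen before training, and it must already include the test context.

**Theorem 2 (Upper bound).** *If $|\mathcal X|=M$, then for every action set and every class,*
$$\mathsf n(34\varepsilon)\le C\left(\frac{m^{3/2}\sqrt M}\varepsilon+\frac{m^3}{\varepsilon^2}\right),\qquad\text{where }m=\mathsf n^*(\varepsilon)+1.$$

Note that $\sqrt M$ observations are far too few to estimate $D$. Instead, we split the contexts at random into about $\sqrt M$ blocks, and run one copy of $\mathcal L$ per block. Each copy is given the uniform distribution over its block together with a larger sample from $D$. This distribution can be very far from $D$. However, from the point of view of $\mathcal L$, the contexts of the block that actually occur look like members of the sample.

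*Proof.* Set
$$B=2m+\big\lceil\sqrt{M/m}\,\big\rceil,\qquad q=\frac1B,\qquad s=\Big\lceil\frac{Bm^2}\varepsilon\Big\rceil,\qquad t=\Big\lceil\frac m\varepsilon\big(1+q(M+s)\big)\Big\rceil,\qquad\tau=\Big\lceil\frac{8Bm}\varepsilon\Big\rceil.$$
Then $q\le1/(2m)$ and $t\ge m^2$, and $s+t+\tau$ is of the order stated in the theorem. The learner proceeds in three phases, and plays arbitrarily in the first two.

*First phase.* Observe $s$ contexts, and let $S(x)$ be the number of occurrences of $x$. From now on, attach to each context $x$, including the test context, an independent uniform tag $u\in[S(x)+1]$. The tagged contexts form a set $\mathcal Z$ of size $M+s$, and their law is $p(x,u)=D(x)/(S(x)+1)$. This is the flattening technique of Diakonikolas and Kane [6]. The function $f$ and the learner $\mathcal L$ ignore the tags, so (4) holds on $\mathcal Z$.

*Second phase.* Observe $t-m$ tagged contexts, and let $T'$ be their count vector. Assign each point of $\mathcal Z$, independently and uniformly, to one of $B$ blocks. For each block $W$, start a copy of $\mathcal L$ with the weights $T'+\mathbf 1_W$.

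*Third phase.* For $\tau$ rounds, pass each tagged context to the copy of its block, unless that copy has already played $n$ rounds. In that case, play arbitrarily. At a test context, use the recommendation of the copy of its block, or an arbitrary action if this copy has not finished.

**Step 1** controls $\sigma=\sum_zp(z)^2$. Since $S(x)$ is binomial, $\mathbb E[1/(S(x)+1)]\le1/((s+1)D(x))$ whenever $D(x)>0$. Therefore
$$\mathbb E\sigma\le\frac1{s+1},\qquad\text{and so}\qquad\frac{m^2\,\mathbb E\sigma}q\le\varepsilon.\tag{5}$$
Steps 2 to 4 are conditional on the first phase.

**Step 2** reduces the analysis to one block. A block $W$ contains each point independently with probability $q$, and it is independent of $T'$. Write $\mathbf z=(z_0,\dots,z_n)$ and $p(\mathbf z)=p(z_0)\cdots p(z_n)$.

Given $W$, $T'$ and the rounds at which $W$ is visited, the contexts that fall in $W$ are independent with law $p(\cdot\mid W)$. If the copy of $W$ finishes, its expected gap on a test context falling in $W$ is thus
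$$\Psi=p(W)^{-m}\sum_{\mathbf z\in W^m}p(\mathbf z)\,\psi(T'+\mathbf 1_W;\mathbf z).$$
The $B$ blocks have the same law. The expected loss is therefore $q^{-1}\mathbb E[p(W)\rho]$, where $\rho$ equals $\Psi$ if the copy finishes and is at most $1$ otherwise.

**Step 3** removes four unfavorable cases. Call $W$ *good* if $p(W)\ge q(1-1/m)$ and $|W|\le t/m$. Note that $p(W)\ge q/2$ for a good block.

- The variable $p(W)$ has mean $q$ and variance at most $q\sigma$. By Chebyshev's inequality, the blocks with $p(W)<q(1-1/m)$ contribute at most $m^2\sigma/q$.
- The blocks with $|W|>t/m$ contribute at most
$$\frac m{tq}\,\mathbb E\big[p(W)\,|W|\big]\le\frac mt\big(1+q|\mathcal Z|\big)\le\varepsilon.$$
- The number of visits to a good block is binomial, with mean $\mu\ge\tau q/2\ge4m/\varepsilon$. Its copy fails to finish with probability at most $4/\mu\le\varepsilon$, by Chebyshev's inequality. Since $\mathbb Ep(W)=q$, this case contributes at most $\varepsilon$.
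- For good blocks, the tuples $\mathbf z$ with a repeated entry contribute at most
$$\frac1q\binom m2\,\frac{\mathbb E\sum_{z\in W}p(z)^2}{q/2}\le\frac{m^2\sigma}q.$$

**Step 4** bounds the remaining contribution $J$, which comes from good blocks and tuples with distinct entries. Let $\sum'$ denote the sum over such tuples in $\mathcal Z^m$. For a good block, $p(W)^{-n}\le q^{-n}(1-1/m)^{-n}\le e\,q^{-n}$. Hence
$$J\le e\sum{}'\,p(\mathbf z)\;q^{-m}\,\mathbb E\Big[\mathbf 1\{z_0,\dots,z_n\in W,\ |W|\le t/m\}\;\psi(T'+\mathbf 1_W;\mathbf z)\Big].$$

We first change the law of the block. Let $V$ be distributed as $W$ and independent of everything else. Conditionally on $W$ containing all the $z_i$, the rest of $W$ is distributed as $V$ conditioned on containing none of them. The latter event has probability $(1-q)^m\ge1/2$. Writing $\delta_{\mathbf z}$ for the count vector of $\mathbf z$, and using $\psi\ge0$, we get
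$$J\le2e\sum{}'\,p(\mathbf z)\;\mathbb E\Big[\mathbf 1\{|V|\le t/m\}\;\psi(T'+\delta_{\mathbf z}+\mathbf 1_V;\mathbf z)\Big].$$

We now absorb $\mathbf z$ into the sample. Let $T$ be the count vector of $t$ independent draws from $p$, independent of $V$, and let $(t)_m=t(t-1)\cdots(t-m+1)$. For distinct $z_0,\dots,z_n$ and any function $G$,
$$\mathbb E\big[T(z_0)\cdots T(z_n)\,G(T)\big]=(t)_m\;p(\mathbf z)\;\mathbb E\,G(T'+\delta_{\mathbf z}).$$
Indeed, the product on the left counts the ways of choosing $m$ of the $t$ draws that are equal to $z_0,\dots,z_n$ respectively.

Let $c=T+\mathbf 1_V$, so that $T\le c$ and $|c|=t+|V|$. The identity above and then (4) give
$$J\le\frac{2e}{(t)_m}\,\mathbb E\Big[\mathbf 1\{|V|\le t/m\}\sum_{\mathbf z\in\mathcal Z^m}c(z_0)\cdots c(z_n)\,\psi(c;\mathbf z)\Big]\le\frac{2e\,\varepsilon\,t^m(1+1/m)^m}{(t)_m}.$$
Since $t\ge m^2$, we have $(t)_m\ge t^m/2$. Thus $J\le4e^2\varepsilon\le30\varepsilon$.

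**Step 5** adds the contributions and averages over the first phase. By (5), the expected loss is at most $30\varepsilon+2\varepsilon+2m^2\,\mathbb E\sigma/q\le34\varepsilon$. ∎

**Remark 2.** Theorems 1 and 2 identify the exponent of $M$. They do not identify the power of $\mathsf n^*$ that multiplies $\sqrt M$. Up to logarithms and at a fixed accuracy, it lies between $1/2$ (let $N$ vary in Theorem 1) and $3/2$.

## 5. Learnability on arbitrary context spaces

### 5.1. A characterization

Corollary 1 shows that a correct criterion has to specify how a good distribution over policies is found from the observed contexts. It turns out that a bounded number of well-chosen contexts must suffice, with no rewards attached.

A *context compression scheme* of size $k\ge1$ and accuracy $\varepsilon$ is a family $(Q_{\mathbf z})_{\mathbf z\in\mathcal X^k}$ of distributions over policies with the following property:

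> For every $f\in\mathcal F$ and every finite nonempty multiset $S$ of contexts, some $\mathbf z\in S^k$ satisfies $Q_{\mathbf z}\{\pi:L_{S,f}(\pi)\le\varepsilon\}\ge2^{-k}$.

Let $\kappa(\varepsilon)$ be the least size of such a scheme. The definition involves neither noise, nor interaction, nor sampling of contexts. When there is a single context, finiteness of $\kappa$ at every accuracy is the criterion of [5, 14].

**Theorem 3 (Characterization).** *For arbitrary $\mathcal X$ and $\mathcal A$, a class $\mathcal F$ is learnable if and only if $\kappa(\varepsilon)<\infty$ for all $\varepsilon>0$. More precisely, for $\varepsilon\in(0,1/6]$,*
$$\kappa(2\varepsilon)\le\mathsf n(\varepsilon)+1\qquad\text{and}\qquad\mathsf n(6\varepsilon)\le\big(2\kappa(\varepsilon)/\varepsilon\big)^{C\kappa(\varepsilon)}.$$

An exponential gap between the two bounds already occurs with one context [14]. The proof combines Lemma 2 with the generalization argument of Littlestone and Warmuth [21]. A related use of unlabeled samples to generate candidates appears in [18].

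*Proof.* Let $n=\mathsf n(\varepsilon)$, and consider the distributions $Q_{\mathbf x}$ that Lemma 2 associates with a corresponding learner. Given $f$ and $S$, apply the learner's guarantee to the uniform distribution over $S$. Some $\mathbf x\in S^n$ satisfies $\mathbb E_f[L_{S,f}(\pi_n)\mid\mathbf x]\le\varepsilon$. By Markov's inequality and Lemma 2,
$$Q_{\mathbf x}\{L_{S,f}\le2\varepsilon\}\ge2^{-n-1}.$$
Adding a coordinate that is ignored gives a scheme of size $n+1$.

Conversely, take a scheme of size $k=\kappa(\varepsilon)$. Let $r=\lceil2^k\ln(1/\varepsilon)\rceil$, and choose an integer $s\ge2k$ with $rs^ke^{-s\varepsilon^2}\le\varepsilon$. One can take $s\le Ck\varepsilon^{-2}\ln(2k/\varepsilon)$.

Observe contexts $x_1,\dots,x_s$, which form a multiset $S$. For each tuple of indices $I\in[s]^k$, draw $r$ independent policies from $Q_{x_I}$. Apply Lemma 1 to these $rs^k$ candidates. The total number of rounds satisfies the stated bound.

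By the defining property of the scheme, with probability at least $1-(1-2^{-k})^r\ge1-\varepsilon$, some candidate has $L_{S,f}\le\varepsilon$.

A candidate attached to $I$ is independent of the contexts whose indices are not in $I$, and there are at least $s/2$ of these. Its average gap over them is at most $2L_{S,f}$. By Hoeffding's inequality and a union bound, with probability at least $1-rs^ke^{-s\varepsilon^2}\ge1-\varepsilon$, all candidates satisfy $L_{D,f}\le2L_{S,f}+\varepsilon$.

The best candidate thus has expected loss at most $3\varepsilon+2\varepsilon$, and the selection adds at most $\varepsilon$. ∎

**Remark 3.** Theorem 3 also holds in the measurable framework. There, $D$ is any probability measure, the functions $f$ and $\sup_af(\cdot,a)$ are measurable, and learners and schemes are measurable functions of their inputs and of a random seed. The proof is unchanged, because each of the two constructions preserves measurability.

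### 5.2. When do finite sets of contexts decide learnability?

For $U\subseteq\mathcal X$, let $\mathsf n_U(\varepsilon)$ be the sample complexity when $D$ is known to be supported in $U$. Call a class *finitely learnable* if, for every $\varepsilon>0$, the supremum of $\mathsf n_U(\varepsilon)$ over finite nonempty sets $U$ is finite. Every learnable class is finitely learnable.

**Theorem 4.** *Every finitely learnable class on $\mathcal X$, with any action set, is learnable if and only if $|\mathcal X|<\aleph_\omega$.*

The threshold comes from the following two forms of a theorem of Kuratowski [20], whose relevance to learning was discovered by Ben-David et al. [2]. Their proofs are recalled in the appendix.

**Lemma 4.** *Let $k\ge0$ be an integer and $|\mathcal X|\le\aleph_k$. There is a map $\eta$ from the subsets of $\mathcal X$ of size at most $k+1$ to finite subsets of $\mathcal X$, such that every finite $S\subseteq\mathcal X$ has a subset $T$ of size at most $k+1$ with $S\subseteq\eta(T)$.*

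**Lemma 5.** *Let $|Y|\ge\aleph_\omega$, and let $J$ map $Y^n$ to countable subsets of $Y$. For every $m$, there are $y_1,\dots,y_m\in Y$ such that $y_{i_0}\notin J(y_{i_1},\dots,y_{i_n})$ whenever $i_0\notin\{i_1,\dots,i_n\}$.*

We will also use the following observation.

**Lemma 6.** *Suppose that each lock has two keys and that every finite set of contexts is contained in some $H_i$. Then the class of all functions (1) is finitely learnable, and $\sup_af_\beta(x,a)=3/4$ for all $x$ and $\beta$.*

*Proof.* Given a finite set $U$, choose a lock with $H_i\supseteq U$. Its right key is optimal throughout $U$. Lemma 1, applied to its two keys, bounds $\mathsf n_U(\varepsilon)$ independently of $U$. ∎

*Proof of Theorem 4.* Suppose that $|\mathcal X|\le\aleph_k$ and that the class is finitely learnable. Let $n=\sup_U\mathsf n_U(\varepsilon)$ and $s=\lceil(k+1)(n+1)/\varepsilon\rceil$. Observe $s$ contexts. Let $U$ be the union of the sets $\eta(T)$, over all sets $T$ of at most $k+1$ observed contexts. The set $U$ is finite and contains the observed contexts.

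Among any $s+1$ contexts, all but at most $k+1$ belong to the set built in this way from the $s$ others, by Lemma 4. Exchangeability therefore gives $\mathbb E\,D(\mathcal X\setminus U)\le(k+1)/(s+1)$.

Now run for $n$ rounds a learner suited to $U$, acting arbitrarily outside $U$. With probability at least $1-\varepsilon$, these $n$ contexts and the test context all fall in $U$. Given $U$ and this event, they are independent with law $D(\cdot\mid U)$. Hence $\mathsf n(2\varepsilon)\le s+n$.

Suppose now that $|\mathcal X|\ge\aleph_\omega$. Take one lock with two keys for each finite subset $H$ of $\mathcal X$. By Lemma 6, the resulting class is finitely learnable.

Fix a learner with $n$ rounds. The random set $O$ of Lemma 3 is finite and takes countably many values, so $J(\mathbf x)=\{x:g_{\mathbf x}(x)>0\}$ is countable. Apply Lemma 5 with $m=2n$, and let $D$ be the empirical distribution of $y_1,\dots,y_m$. For $x_0,\dots,x_n$ drawn independently from $D$, we get $\mathbb Eg_{\mathbf x}(x_0)\le n/m=1/2$. By (2), $\mathbb Er_n\ge1/8$ for some $\beta$. Since $n$ is arbitrary, the class is not learnable. ∎

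### 5.3. Independence from ZFC with noise and countably many actions

The class just constructed has uncountably many actions, one lock for each finite set. Such a family is also what drives the independence result of [2]. Countably many actions turn out to be enough, although a different argument is then needed.

Let $\Sigma=\{0,1\}^{\mathbb N}$, with the fair-coin measure $\lambda$. Let $\mathcal X=\mathbb N\times\Sigma$, and let $\lambda_\ell$ be the copy of $\lambda$ on $\{\ell\}\times\Sigma$. A *cylinder* of $\mathcal X$ is obtained by fixing $\ell$ and finitely many initial bits. Take one lock with two keys for each finite union $H$ of cylinders such that
$$\lambda_\ell(H)\le1/\ell\qquad\text{for all }\ell\ge1.$$
Let $\mathcal F_0$ be the class of all corresponding functions (1). It has countably many actions, and its members are continuous in $x$ with values in $\{1/4,3/4\}$.

**Theorem 5.** *If ZFC is consistent, then it neither proves nor refutes that $\mathcal F_0$ is learnable.*

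The negative half relies on the next lemma, which is proved in the appendix by adding random reals. It is in the spirit of the consistent Fubini and symmetry principles of Friedman [9] and Freiling [8].

**Lemma 7.** *If ZFC is consistent, then so is ZFC together with the following statement.*

> **(R)** *Let $n,m\ge1$, and let $E$ map $\Sigma^n$ to clopen subsets of $\Sigma$ of measure at most $1/8$. Then there are $y_1,\dots,y_m\in\Sigma$ such that $y_{i_0}\in E(y_{i_1},\dots,y_{i_n})$ for at most a fraction $1/8+n/m$ of the tuples $(i_0,\dots,i_n)\in[m]^{n+1}$.*

*Proof of Theorem 5.* Every finite set of contexts is covered by some lock, as one sees by taking long enough cylinders. By Lemma 6 and Theorem 4, $\mathcal F_0$ is learnable whenever $2^{\aleph_0}<\aleph_\omega$. This holds under the continuum hypothesis, which is consistent with ZFC if ZFC is consistent [19].

It remains to show that (R) rules out learnability. Fix a learner with $n$ rounds and let $\ell=128n$. We only use contexts in $\{\ell\}\times\Sigma$, which we identify with $\Sigma$. For every $\mathbf x\in\Sigma^n$, inequality (3) gives
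$$\int g_{\mathbf x}\,d\lambda\le\frac{2n}\ell=\frac1{64}.$$

The function $g_{\mathbf x}$ is a countable convex combination of indicators of clopen sets. Keep finitely many terms, of total weight at least $7/8$, and call their sum $g'_{\mathbf x}$. The set $E(\mathbf x)=\{g'_{\mathbf x}>1/8\}$ is clopen, and it has measure at most $1/8$ by Markov's inequality. Moreover,
$$g_{\mathbf x}\le\frac14+\mathbf 1_{E(\mathbf x)}.$$

Apply (R) with $m=8n$, and let $D$ be the empirical distribution of $y_1,\dots,y_m$. For $x_0,\dots,x_n$ drawn independently from $D$, we get $\mathbb Eg_{\mathbf x}(x_0)\le1/4+1/8+1/8=1/2$. By (2), $\mathbb Er_n\ge1/8$ for some $\beta$. Since $n$ is arbitrary, $\mathcal F_0$ is not learnable. ∎

**Remark 4.** As for the result of [2] (see [17]), Theorem 5 depends on allowing non-measurable learners. For a Borel learner, one can draw $y_1,\dots,y_m$ independently from $\lambda$ and use Fubini's theorem in place of (R). No such learner succeeds on $\mathcal F_0$. Theorems 1 and 2 involve only countable context spaces and do not depend on this convention.

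## Appendix

### A.1. Proof of Lemma 4

We set $\eta(\emptyset)=\emptyset$ and argue by induction on $k$.

If $k=0$, enumerate $\mathcal X$ and let $\eta(\{x\})$ consist of $x$ and its predecessors. For a nonempty $S$, take $T=\{\max S\}$.

If $k\ge1$, well-order $\mathcal X$ so that each $x$ has at most $\aleph_{k-1}$ predecessors. Let $\eta_x$ be the map given by the induction hypothesis for these predecessors. Define
$$\eta(T)=\{\max T\}\cup\eta_{\max T}\big(T\setminus\{\max T\}\big).$$
For a nonempty $S$, let $T$ consist of $\max S$ and of the at most $k$ points that the induction hypothesis provides for $S\setminus\{\max S\}$. ∎

### A.2. Proof of Lemma 5

Take sets $Y_1,\dots,Y_m\subseteq Y$ with $|Y_i|=\aleph_i$. We choose $y_m,y_{m-1},\dots,y_1$ in this order, with $y_i\in Y_i$.

When $y_i$ is to be chosen, consider the union of the sets $J(\mathbf y)$ over all tuples $\mathbf y$ with entries in
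$$Y_1\cup\dots\cup Y_{i-1}\cup\{y_{i+1},\dots,y_m\}.$$
This union has cardinality at most $\aleph_{i-1}$, so we can pick $y_i\in Y_i$ outside it. Every $y_j$ with $j\ne i$ belongs to the displayed set, which gives the required property. ∎

### A.3. Proof of Lemma 7

Let $Y$ be a set of cardinality $\aleph_\omega$, let $\mu$ be the product measure $\lambda^{\otimes Y}$ on $\Sigma^Y$, and let $\mathbb B$ be its measure algebra. We use the following standard facts [19, Chapters 14 and 15].

- The algebra $\mathbb B$ is complete, and every axiom of ZFC has value $1$ in the Boolean-valued model $V^{\mathbb B}$.
- Every element of $\mathbb B$ is represented by a set that depends on countably many coordinates.
- For each $\alpha\in Y$, there is a name $\dot y_\alpha$ for an element of $\Sigma$ such that, for every clopen set $E$, the Boolean value $[\![\dot y_\alpha\in E]\!]$ is represented by $\{\omega:\omega_\alpha\in E\}$.

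Clopen sets are identified here with their finite descriptions, which are the same in $V$ and in $V^{\mathbb B}$.

We show that (R) has value $1$. If it does not, there are integers $n,m$, a name $\dot E$, and $p\in\mathbb B$ with $\mu(p)>0$, such that $p$ forces $\dot E$ to be a counterexample to (R) for $n$ and $m$.

For $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_n)\in Y^n$ and a clopen set $E$ with $\lambda(E)\le1/8$, let
$$p_{\boldsymbol\alpha,E}=p\wedge[\![\dot E(\dot y_{\alpha_1},\dots,\dot y_{\alpha_n})=E]\!].$$
For fixed $\boldsymbol\alpha$, these countably many elements partition $p$. Choose a countable set $J(\boldsymbol\alpha)\subseteq Y$ of coordinates such that each of them has a representative depending only on $J(\boldsymbol\alpha)$. If $\alpha_0\notin J(\boldsymbol\alpha)$, the independence of the coordinates gives
$$\mu\big(p\wedge[\![\dot y_{\alpha_0}\in\dot E(\dot y_{\alpha_1},\dots,\dot y_{\alpha_n})]\!]\big)=\sum_E\mu(p_{\boldsymbol\alpha,E})\,\lambda(E)\le\frac{\mu(p)}8.\tag{6}$$

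Apply Lemma 5 to $J$ in the ground model, and let $\gamma_1,\dots,\gamma_m\in Y$ be the points that it provides. For each $(i_0,\dots,i_n)\in[m]^{n+1}$, fix a set representing
$$[\![\dot y_{\gamma_{i_0}}\in\dot E(\dot y_{\gamma_{i_1}},\dots,\dot y_{\gamma_{i_n}})]\!].$$
Let $\Phi(\omega)$ be the fraction of these $m^{n+1}$ sets that contain $\omega$.

Inequality (6) applies to every tuple with $i_0\notin\{i_1,\dots,i_n\}$, and the other tuples form a fraction at most $n/m$. The conditional expectation of $\Phi$ given $p$ is therefore at most $1/8+n/m$. Consequently, $\Phi\le1/8+n/m$ on a subset of $p$ of positive measure.

This subset forces $\dot y_{\gamma_1},\dots,\dot y_{\gamma_m}$ to satisfy the conclusion of (R) for $\dot E$, which contradicts the choice of $p$. ∎
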